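\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\B{{\mathbb B}}
\def\P{{\mathbb P}}
\def\Ok{{\mathcal O}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\R{{\mathcal R}}
\def\Ps{{\mathcal P}}
\def\dist{{\rm dist}}
\def\w{\wedge}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title{H\"older and $C^k$ solvability of $\dbar$ at isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a reduced analytic space of pure dimension with an isolated singularity, and call a form on $X$ of class $C^s$ if it is the pull-back of a $C^s$-form in ambient space. We prove that if $0\le s\le 1$, then there are only finitely many obstructions to solving $\dbar u=f$ with $f$ and $u$ in $C^s$, and that the solution gains some regularity. No assumption is made on the type of the singularity. For each $s>1$ we find a surface with an isolated singularity where there are infinitely many obstructions, even if a given finite loss of derivatives is allowed. The main tool is a weighted uniform estimate for complexes of vector bundles, obtained from Koppelman formulas along generic lines.
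\end{abstract}

\maketitle

\section{Introduction}

Since the work of Forn\ae ss and Gavosto on curves, \cite{FG}, H\"older estimates for $\dbar$ have been found on several special classes of singular spaces, see, e.g., \cite{AZ,RZ,R1,LR,ALRSW}. In the introduction of \cite{R1}, H\"older and $C^{k+\alpha}$ estimates are singled out as one of the two main problems in the subject. In this paper we determine for which exponents such estimates hold, up to finitely many obstructions, at every isolated singularity.

\smallskip
Let $i\colon X\to\C^N$ be a germ at $0$ of a reduced analytic space of pure dimension $n\ge1$ such that $X^*=X\setminus\{0\}$ is smooth. For $s\ge 0$ we let $C^s_{0,q}(X)$ be the space of germs at $0$ of forms $i^*F$ on $X^*$, where $F$ is a $(0,q)$-form of class $C^s$ in a neighborhood of $0$ in $\C^N$, cf.\ \cite[Section~2.1]{ALRSW}. This space does not depend on the embedding. The operator $\dbar$ is taken in the sense of currents on $X^*$.

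The Dolbeault lemma is false in these spaces, see Example~\ref{cone} below. It is false in $L^2$ as well, but there the obstructions form a finite-dimensional space at any isolated singularity, \cite{PS,FOV2,OV}. One is therefore led to ask whether
\begin{equation}\label{obs}
H^q_s(X)=\frac{\{f\in C^s_{0,q}(X);\ \dbar f=0\}}
{C^s_{0,q}(X)\cap\dbar C^s_{0,q-1}(X)},\qquad q\ge1,
\end{equation}
has finite dimension. Our first result is

\begin{thm}\label{main}
Let $X$ be as above and let $0\le s\le 1$. There is $\theta>0$ such that, for each $q\ge1$, the equation $\dbar u=f$ has a solution $u\in C^{s+\theta}_{0,q-1}(X)$ for all $f$ in a subspace of finite codimension of $\{f\in C^s_{0,q}(X);\ \dbar f=0\}$.
\end{thm}

When $s=1$ one can take Lipschitz forms $f$ instead of $C^1$-forms. The range of $s$ cannot be extended.

\begin{thm}\label{counter}
Let $s>1$ and let $k$ be a positive integer. There is an irreducible algebraic surface $X\subset\C^5$, homeomorphic to $\C^2$ and smooth outside $0$, and an infinite-dimensional space $V$ of $\dbar$-closed forms in $C^k_{0,1}(X)$, such that $\dbar u=f$ has no solution $u\in C^s_{0,0}(X)$ for any $f\in V\setminus\{0\}$.
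\end{thm}

Thus \emph{the spaces \eqref{obs} have finite dimension at every isolated singularity if and only if $s\le1$.} We also get a global statement.

\begin{cor}\label{compact}
Let $X$ be a compact reduced analytic space of pure dimension with isolated singularities, and let $0\le s\le1$. The complex of $(0,*)$-forms $f$ on $X$ such that $f$ and $\dbar f$ are of class $C^s$ has finite-dimensional cohomology. In particular, $\dbar$ has closed range in $C^s$.
\end{cor}

The earlier H\"older estimates concern curves, \cite{FG}, rational double points, \cite{AZ,ALRSW}, and cones or weighted homogeneous varieties, \cite{RZ,R1,LR}; see also \cite{R2} for the obstructions on cones. Most of them start from bounded data, and some give explicit exponents. They depend on the special form of the singularity, and to our knowledge Theorem~\ref{main} is the first result for H\"older data that covers all isolated singularities and all degrees.

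\begin{remark}
A smooth form need not have a smooth $\dbar$-potential, already on a curve, see \cite[Example~1.1]{AS}. That example is built on a weakly holomorphic function whose differential is holomorphic. We use the same device for Theorem~\ref{counter}. The new point is that such a function can be multiplied by an arbitrary function of a parameter without destroying the regularity of its differential. Our surfaces are not normal, and we do not decide whether there are normal examples.
\end{remark}

Theorem~\ref{main} is reduced to a $\dbar$-equation in ambient space with a weight that depends on the distance to $X$. The curvature of this weight has no sign. We solve the equation one variable at a time. What remains after each step is an equation for a complex of vector bundles, so we must treat such complexes from the outset; this is Theorem~\ref{weighted}.

\smallskip
Section~\ref{prel} contains some facts about Hermitian metrics and the results that we quote. In Section~\ref{scales} we state Theorem~\ref{weighted} and introduce polydiscs adapted to a given complex. The integral formulas are constructed in Section~\ref{koppel}, and the induction is carried out in Section~\ref{ind}. Theorem~\ref{main} is proved in Section~\ref{holder}. Section~\ref{examples}, with the proof of Theorem~\ref{counter}, is independent of the rest.

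\begin{remark}
Weighted Koppelman formulas were introduced in \cite{BA}. We use weights that take values in homomorphisms of a vector bundle and are holomorphic in $z$, as in \cite{A1,A2}. The use of a Koszul complex goes back to \cite{H1}, and our choice of a generic direction is related to the regular projections in \cite{M}.
\end{remark}

\section{Some preliminaries}\label{prel}

We write $r=|z|$ and let $\B$ be the unit ball in $\C^N$. The letter $A$ denotes a large constant, which may change from one occurrence to the next. By a \emph{tuple} we mean a finite tuple of polynomials. Tensor products and direct sums of tuples correspond to products and sums of their squared norms.

Let $p$ be a non-constant polynomial with zero set $Y$. With constants that only depend on $N$ and $\deg p$,
\begin{equation}\label{distp}
1/\dist(z,Y)\sim\max_{\beta\ne0}\big(|\partial^\beta p(z)|/|p(z)|\big)^{1/|\beta|},
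\end{equation}
as one sees from Taylor's formula and by factoring $p$ on lines through $z$. Moreover, see \cite{W},
\begin{equation}\label{tube}
{\rm vol}\,\{z;\ |z-x|<\varrho,\ \dist(z,Y)<\epsilon\}\lesssim\epsilon^2\varrho^{2N-2}.
\end{equation}

Let $\Ps$ be the class of plurisubharmonic functions $\Phi$ in $\C^N$ that are smooth outside $0$ and satisfy $|\Phi|\lesssim1+|\log r|$ and $|d\Phi|\lesssim r^{-A}$ on bounded sets. If the tuple $a$ has no zero outside $0$, then $\log|a|\in\Ps$ by the \L ojasiewicz inequality. A smooth Hermitian metric $H$ on a trivial bundle over $\C^N\setminus\{0\}$ is \emph{admissible} if
\begin{equation}\label{moderate}
r^A|\xi|\lesssim|\xi|_H\lesssim r^{-A}|\xi|,\qquad \big|d\log|\xi|_H\big|\lesssim r^{-A}
\end{equation}
on bounded sets, uniformly for constant $\xi\neq0$, and $He^{\Phi}$ is Griffiths seminegative for some $\Phi\in\Ps$. The last condition means that $\log|T|_H^2+\Phi$ is plurisubharmonic for all local holomorphic sections $T$.

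\begin{lma}\label{adm}
If $H$ is admissible, then one can choose $\Phi\in\Ps$ so that in addition $He^{-\Phi}$ is Nakano semipositive. Duals and sums of admissible metrics are admissible, and so are products with real powers of admissible metrics of rank one. If $v$ is a polynomial matrix and $c\ge0$, then $|\xi|_H^2+r^{2c}|v\xi|_H^2$ is admissible. A Griffiths semipositive metric that satisfies \eqref{moderate} is admissible.
\end{lma}

\begin{proof}
Let $H_1=He^\Phi$ be seminegative. Then $\Phi_1=\log\det H_1+A\log r$ is in $\Ps$. The eigenvalues of a seminegative matrix are bounded from below by its trace, so $H_1e^{-\Phi_1}$, and hence $H_2=He^{-\Phi_1}$, is Griffiths semipositive. Thus $H^*$ is admissible. By the Demailly--Skoda theorem, \cite{DS}, $H_2\det H_2$ is Nakano semipositive, and $-\log\det H_2+A\log r\in\Ps$. Since both curvature conditions persist when an element of $\Ps$ is added to $\Phi$, the first statement follows. The others follow by duality and the fact that sums of logarithmically plurisubharmonic functions are logarithmically plurisubharmonic.
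\end{proof}

\begin{lma}\label{approx}
Let $\Phi\in\Ps$ and $\eta>0$. There are $m>0$ and a tuple $g=g_0\otimes z$, with no zero outside $0$, such that
\begin{equation}\label{dem}
\big|\Phi-\tfrac2m\log|g|\big|\le\eta\log(1/r)+C,\qquad r\le10.
\end{equation}
\end{lma}

\begin{proof}
Let $e_l$ be an orthonormal basis for the holomorphic functions in $L^2(11\B,e^{-m\Phi})$. By Demailly's approximation theorem, \cite[Proposition~3.1]{D1},
$$
\Phi(z)-\frac Cm\le\frac1m\log\sum|e_l(z)|^2\le\sup_{|\zeta-z|<\varrho}\Phi+\frac1m\log\frac{C}{\varrho^{2N}}.
$$
We take $\varrho=cr^A$ and $m$ large. On $10\overline\B$ the sum is comparable to a finite partial sum, by the strong Noetherian property, and it is $\gtrsim r^{2K}$ for some $K$. Let $g_0$ consist of the Taylor polynomials of degree $K$ of these finitely many $e_l$, together with the monomials of degree $K$. The extra factor $z$ only contributes $(2/m)\log r$.
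\end{proof}

Besides H\"ormander's $L^2$-estimate for vector bundles, see \cite[Chapter~VIII]{D2}, we need the following three results. The first is the Ohsawa--Takegoshi theorem for a point, see \cite{OT,O}.

\begin{thm}\label{ot}
Let $H$ be a Nakano semipositive metric on a trivial bundle over a pseudoconvex domain $U\ni0$ in $\C^N$. For each vector $e$ there is a holomorphic section $T$ with $T(0)=e$ and
$\int_U|T|_H^2(1+|z|^2)^{-N-1}\le C_N|e|^2_{H(0)}$.
\end{thm}

The second is Berndtsson's theorem, \cite[Theorem~1.1]{B}, in the vector-valued form given in \cite{Ra}.

\begin{thm}\label{bob}
Let $U\subset\C^{N-1}$ be open, let $\Delta$ be a disc, and let $H$ be a smooth Nakano positive metric on a trivial bundle over a neighborhood of $U\times\overline\Delta$. Then the Hilbert bundle over $U$ of square integrable holomorphic sections over $\Delta$, with the norms $\int_\Delta|\xi|^2_{H(z',\cdot)}$, is Griffiths semipositive.
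\end{thm}

The third is a special case of the main result in \cite{FOV1}.

\begin{thm}\label{fov}
Let $X$ be as in the introduction. For each $k_0$ there is $k_1$ such that if $e$ is a $\dbar$-closed $(0,q)$-form on $X^*$, $q\ge1$, and $r^{-k_1}e\in L^2$ near $0$, then $e=\dbar u$ near $0$ with $r^{-k_0}u\in L^2$.
\end{thm}

\section{A weighted uniform estimate}\label{scales}

An \emph{admissible complex} $(E,v,H)$ consists of a finite-dimensional graded vector space $E=\oplus E^k$, a polynomial endomorphism $v(z)$ of degree $1$ with $v^2=0$, and an admissible metric $H$ for which the $E^k$ are orthogonal. We use the usual sign rule on $E$-valued $(0,*)$-forms, so that $D=\dbar+v$ satisfies $D^2=0$. Test forms $\varphi$ take values in the dual of $\Lambda^{0,*}\otimes E$, and $D^t$ is the formal transpose of $D$.

\begin{thm}\label{weighted}
Let $(E,v,H)$ be an admissible complex, and let $Z$ be the space of smooth forms $f$ in $\C^N\setminus\{0\}$ such that $Df=0$, $f=0$ outside $\B$, and $|f|_H$ is bounded. For each $\epsilon>0$, the $f\in Z$ such that
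\begin{equation}\label{goal}
|\langle f,\varphi\rangle|\le C_f\int r^{1-\epsilon}|D^t\varphi|_{H^*}
\end{equation}
for all test forms $\varphi$ in $\B\setminus\{0\}$ form a subspace of finite codimension.
\end{thm}

By the Hahn--Banach theorem, \eqref{goal} means that $f=Du$ in $\B\setminus\{0\}$ with $|u|_H\lesssim r^{1-\epsilon}$.

\smallskip
Fix a small $\eta>0$ such that $1/\eta$ is an integer. Choose $j_0\ge1/\eta$ so that $r^{j_0\eta}|v\xi|_H\lesssim|\xi|_H$ for $r\le10$, and put
$$
|\xi|_j^2=|\xi|_H^2+r^{2j\eta}|v\xi|_H^2,\qquad 0\le j\le j_0.
$$
Take one function $\Phi$ that satisfies both curvature conditions in Lemma~\ref{adm} for $H$, $H^*$ and all $|\cdot|_j$, and take $g$ as in Lemma~\ref{approx}. Notice that these choices do not involve any particular unitary coordinates.

Assume that $N\ge2$. Choose unitary coordinates $z=(z',z_N)$, and let $t=|z'|$ and $\Omega=\{t>0,\ r\le8\}$. For $t>0$ we define $\rho$, $\delta$ and $J=\rho/\delta$ by
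\begin{align*}
\frac1\rho&=\max_{j\ge1}\Big(\frac{|\partial_N^jg|}{|g|}\Big)^{1/j},\\
\frac1\delta&=\max\Big\{\frac1\rho,\ \frac1t,\ \max_{\beta\ne0,\,j\ge0}
\Big(\frac{\rho^j|\partial_{z'}^\beta\partial_N^jg|}{|g|}\Big)^{1/|\beta|}\Big\}.
\end{align*}
With a small constant $c$, let
$$
P(x)=\{z;\ |z'-x'|<c\delta(x),\ |z_N-x_N|<c\rho(x)\}.
$$
When $N=1$ we put $t=\rho=\delta=r$. We write $a\preceq b$ if $a\lesssim t^{-\kappa\eta}b$, where $\kappa$ is an \emph{absolute} constant. All other constants may depend on $\eta$ and on the complex.

\begin{lma}\label{slow}
Assume that $N\ge2$.

\noindent {\rm (i)} In $\Omega$ we have $r^A\lesssim\rho\lesssim r$ and $tr^A\lesssim\delta\le t$. If $c$ is small, then $|g|$, $r$, $t$, $\rho$ and $\delta$ are comparable on $2P(x)$ to their values at $x$.

\noindent {\rm (ii)} If $0<t\le1$, then $\int_{|z_N|<2}\rho^{-2}dA(z_N)\lesssim\log(2/t)$.

\noindent {\rm (iii)} The mean value of $J(x)$ over all choices of unitary coordinates is bounded uniformly in $x\ne0$.
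\end{lma}

\begin{proof}
By definition $|\partial_{z'}^\beta\partial_N^jg|\le|g|\delta^{-|\beta|}\rho^{-j}$ at $x$. By Taylor's formula each of these derivatives, including $g$ itself, varies on $2P(x)$ by at most $O(c)$ times this bound. The complex lines spanned by $g=g_0\otimes z$ at the points $(x',0)$ and $(x',|x'|)$ make an angle of at least $\pi/4$. Hence these points are not both in $P(x)$, so $\rho\lesssim r$. The rest of (i) follows, after decreasing $c$, since $|g|\gtrsim r^A$. We may also assume that $c\rho<1/2$ in $\Omega$.

On a line $z'={\rm const}$, \eqref{distp} shows that $\rho$ dominates the distance to a set with a bounded number of points. Since also $\rho\gtrsim t^A$, we get (ii).

Let $p$ run through the non-zero homogeneous terms of positive degree in the Taylor expansions at $x$ of the components of $g$, and let $\ell$ be the unit vector along the $z_N$-axis. If $\deg p=k$, then $|p(\ell)|\le|g|\rho^{-k}$. The components of $\partial_{z'}^\beta\partial_N^jg(x)$ are of the form $j!\,\partial_{z'}^\beta p(\ell)$ with $k=j+|\beta|$. If $\ell$ has distance at least $1/T$, $T\ge1$, to the zero set of each $p$, then \eqref{distp} therefore gives $J\lesssim T+r/t$. By \eqref{tube} and homogeneity this condition fails with probability $O(T^{-2})$. The probability that $r/t>T$ is $O(T^{-2})$ as well, so (iii) follows.
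\end{proof}

If $M$ is sufficiently divisible, then $(|g|/\rho)^M\sim|a_1|$ for a tuple $a_1$. Clearing denominators, we find in the same way that $\delta^{-M^2}(|a_1||g|t)^{M'}\sim|a_2|$ for a tuple $a_2$ if $M'$ is a large integer. Let
$$
\A=\{g,\ z,\ z',\ a_1,\ a_2\}.
$$
These tuples have no zeros where $t>0$, their norms are essentially constant on each $P(x)$, and $\rho$ and $\delta$ are comparable to products of powers of their norms. Put
$$
\Lambda_0(z,x)=\max_{a\in\A}\max\Big\{\frac{|a(z)|}{|a(x)|},\frac{|a(x)|}{|a(z)|}\Big\},\qquad
\Lambda(z,x)=\Big(1+\frac{|z_N-x_N|}{\rho(x)}\Big)\Lambda_0(z,x).
$$
The quotient of the values at $z$ and $x$ of any of $|g|,r,\rho,\delta$ is thus $O(\Lambda_0^A)$. By Lemma~\ref{slow}\,(i),
\begin{equation}\label{crude}
\Lambda(z,x)\lesssim\big(r(z)r(x)\big)^{-A}\quad\text{if } z,x\in\Omega,\ \ t(z)\sim t(x).
\end{equation}

\section{Koppelman formulas along lines}\label{koppel}

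In this section $x$ denotes a point in $\overline\B$ with $t(x)>0$.

\subsection{Holomorphic frames}

\begin{lma}\label{section}
Let $|\cdot|$ be the metric $H^*$ or one of the metrics $|\cdot|_j$, and let $N\ge2$. For each $x$ and each vector $e$ there is a section $T$, holomorphic for $|z'-x'|<c\delta(x)$ and a polynomial in $z_N$ of bounded degree, such that $T(x)=e$ and
$$
|T(z)|\preceq\Lambda(z,x)^A|e|,\qquad |z_N|\le3.
$$
If $N=1$, there is a holomorphic $T$ in $P(x)$ with $T(x)=e$ and $|T|\preceq|e|$.
\end{lma}

Here $|e|$ is the norm at $x$.

\begin{proof}
We apply Theorem~\ref{ot} in $\{|z'-x'|<2c\delta(x),\ |z_N|<5\}$, in the coordinates $y=((z'-x')/\delta(x),(z_N-x_N)/\rho(x))$. This gives $T$ with $T(x)=e$ and
$$
\int|T|^2e^{-\Phi}(1+|y|^2)^{-N-1}\lesssim\delta(x)^{2N-2}\rho(x)^2|e|^2e^{-\Phi(x)}.
$$
Let $|z'-x'|<c\delta(x)$ and $|z_N|\le4$. We use the submean inequality for $|T|^2e^\Phi$ on the product of balls with center $z$ and radii $c\min(\delta(x),\delta(z))$ and $c\rho(z)$. In view of \eqref{dem} we get
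$$
|T(z)|\lesssim(r(z)r(x))^{-\kappa\eta}\Lambda(z,x)^A|e|.
$$
The same argument in $2P(x)$ proves the case $N=1$.

It remains to make $T$ a polynomial in $z_N$. By \eqref{moderate} and \eqref{crude}, its Euclidean norm is $\lesssim r(x)^{-A}|e|$ on $|z_N|=4$. Let $T_1$ be the sum of the terms of degree $\ge L$ in its Taylor series in $z_N$. For $|z_N|\le3$ and $L\ge2A$,
$$
|T_1(z)|\lesssim r(z)^{L-A}r(x)^{-A}|e|\lesssim(r(z)/r(x))^{L-A}|e|.
$$
The constant section $T_1(x)$ has norm $\lesssim r(x)^{L-A}r(z)^{-A}|e|\lesssim(r(x)/r(z))^A|e|$ at $z$. Thus $T-T_1+T_1(x)$ will do.
\end{proof}

Let $|\xi|_\sharp=|\xi|_H+\delta|v\xi|_H$. Since $v^2=0$ we have $|v\xi|_\sharp\le|\xi|_\sharp/\delta$. Given $x$, let $j\le j_0$ be maximal such that $\delta(x)\le r(x)^{j\eta}$. Then
$$
|\xi|_\sharp\lesssim|\xi|_j\preceq|\xi|_\sharp\quad\text{on }P(x),
$$
and, if $N\geq2$, $|\xi|_\sharp\lesssim\Lambda(z,x)^A|\xi|_j$ at any $z\in\Omega$.

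By Lemma~\ref{section} we can extend a $|\cdot|_j$-orthonormal basis at $x$ to a holomorphic square matrix $T$. At $x$ we can write $T^{-1}=\lambda_1+\lambda_2v$, where the rows of $\lambda_1$ and $\lambda_2$ have $H^*$-norms $\preceq1$ and $\preceq\delta$, respectively. We extend these rows by the same lemma. After projection on the $E^k$ we may assume that $T$ and $\lambda_1$ have degree $0$ and that $\lambda_2$ has degree $-1$.

The matrix $M=(\lambda_1+\lambda_2v)T$ is holomorphic and $\preceq1$ in $P(x)$, and $M(x)=I$. By Cauchy's estimates, $|M-I|\le1/2$ in the dilate
$$
P'(x)=c't(x)^{\kappa\eta}P(x)
$$
about $x$, if $c'$ is small and $\kappa$ is a large absolute constant. There $T^{-1}=M^{-1}(\lambda_1+\lambda_2v)$. Let $\sigma=TM^{-1}\lambda_2$, so that $I-\sigma v=TM^{-1}\lambda_1$. It follows that
\begin{equation}\label{frame}
|T^{-1}\xi|\preceq|\xi|_\sharp,\qquad|\sigma\xi|_\sharp\preceq\delta|\xi|_H,\qquad
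|(I-\sigma v-v\sigma)\xi|_\sharp\preceq|\xi|_H
\end{equation}
in $P'(x)$.

The sets $P'(x)$ are the balls of a slowly varying metric. Hence, see \cite[Theorem~1.4.10]{H2}, there is a partition of unity $\chi_\nu$ near $\overline\B\cap\{t>0\}$, subordinate to sets $P_\nu=P'(x_\nu)$ with bounded overlap, such that $|d\chi_\nu|\preceq1/\delta$. Let $T_\nu$ and $\sigma_\nu$ be the matrices associated with $x_\nu$. For $f\in Z$ we put
\begin{align*}
u_1&=\sum\chi_\nu\sigma_\nu f,\\
f_1&=f-Du_1=\sum\big(\chi_\nu(I-\sigma_\nu v-v\sigma_\nu)-\dbar\chi_\nu\w\sigma_\nu\big)f.
\end{align*}
By \eqref{frame},
\begin{equation}\label{first}
|u_1|_H\preceq\delta,\qquad|f_1|_\sharp\preceq1.
\end{equation}

\subsection{The weight}
In the rest of this section $N\ge2$. The growth of $T_\nu(z)$ will be compensated for by two scalar factors.

Choose $k\geq1$ and a component $g_*$ of $g$ such that $|\partial_N^kg_*|\sim|g|\rho^{-k}$ at $x_\nu$, and hence in $P_\nu$. For $\zeta\in P_\nu$ and $z'=\zeta'$ let
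$$
Q_\nu(z,\zeta)=\frac{k!}{\partial_N^kg_*(\zeta)}\,
\frac{g_*(z)-\sum_{l<k}\partial_N^lg_*(\zeta)(z_N-\zeta_N)^l/l!}{(z_N-\zeta_N)^k}.
$$
This function is holomorphic, a polynomial in $z_N$, and equal to $1$ when $z=\zeta$. It satisfies
\begin{equation}\label{Q}
|Q_\nu(z,\zeta)|\lesssim\Lambda_0(z,\zeta)\big(1+|z_N-\zeta_N|/\rho(\zeta)\big)^{-1}.
\end{equation}
For $|z_N-\zeta_N|\le\rho(\zeta)$ this follows from Taylor's formula, and otherwise by estimating each term separately. The second factor is provided by

\begin{lma}\label{peak}
For each positive integer $A_0$ there is a tuple $h$, without zeros where $t>0$, with the following properties.

\noindent {\rm (i)} $|h(z)|/|h(y)|\le\Lambda_0(z,y)^A$ for some $A$, and $\log|h|-A_0\sum_{a\in\A}\log|a|$ is plurisubharmonic where $t>0$.

\noindent {\rm (ii)} For each $x$ there is a component $h_*$ of $h$ such that $|h_*(x)|\sim|h(x)|$ and $|h_*(z)|\preceq\Lambda_0(z,x)^{-A_0}|h(z)|$ for $z\in\Omega$ with $t(z)\sim t(x)$.
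\end{lma}

\begin{proof}
Choose integers $K$ and $L\ge A_0/\eta$ such that $t^K\lesssim|a|\lesssim1$ in $\Omega$ for $a\in\A$. Let
$$
h=\bigotimes_{a\in\A}\Big(a^{\otimes A_0}\otimes\bigotimes_{l=0}^{KL}\big(a^{\otimes L}\oplus(z')^{\otimes l}\big)\Big).
$$
Then (i) is clear. To define $h_*$, we take in each factor the block that has the largest norm at $x$, and in that block the component that is largest at $x$.

Let $a$ realize the maximum in $\Lambda_0=\Lambda_0(z,x)$, and write $t=t(x)$. We claim that $|h_*(z)|\lesssim t^{-1}\Lambda_0^{-L}|h(z)|$, and we may assume that $\Lambda_0$ is large. If $|a(z)|<|a(x)|$, there is then a least $l\in[0,KL]$ with $t^l<|a(x)|^L$, and $t^l\gtrsim t|a(x)|^L$. The corresponding factor of $|h_*(z)|/|h(z)|$ is $\lesssim|a(z)|^L/t^l$. If $|a(z)|>|a(x)|$, there is a largest $l\in[0,KL]$ with $t^l>|a(x)|^L$, and $t^l\lesssim|a(x)|^L/t$. The corresponding factor is $\lesssim t^l/|a(z)|^L$. All other factors are at most $1$, so the claim follows. Since $|h_*|/|h|\le1$, we can raise the bound to the power $A_0/L$, and this gives (ii).
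\end{proof}

Let $h_\nu$ be the component associated with $x_\nu$. The constant $c'$ can be chosen after $h$, so we may assume that $|h_\nu|\sim|h|$ in $P_\nu$. For $z'=\zeta'$ we define
$$
G(z,\zeta)=\sum\chi_\nu(\zeta)G_\nu(z,\zeta),\qquad
G_\nu=Q_\nu^{A_1}\,\frac{h_\nu(z)}{h_\nu(\zeta)}\,T_\nu(z)T_\nu(\zeta)^{-1}.
$$
Each $G_\nu$ is holomorphic and a polynomial in $z_N$ of bounded degree, and $G(\zeta,\zeta)=I$ near $\overline\B\cap\{t>0\}$. We choose first the integer $A_1$ and then $A_0$ large. By Lemma~\ref{section}, \eqref{frame}, \eqref{Q} and Lemma~\ref{peak}, we get for $|z_N|\le3$ and $\zeta\in P_\nu$ that
\begin{equation}\label{G}
\frac{|h(\zeta)|}{|h(z)|}\,|G_\nu\xi|_{\sharp,z}\preceq
\min\Big(1,\frac{\delta(\zeta)}{\delta(z)}\Big)
\Big(1+\frac{|z_N-\zeta_N|}{\rho(z)}\Big)^{-2}|\xi|_{\sharp,\zeta}.
\end{equation}

\subsection{The integral formula}
To make use of the factor $|h(\zeta)|/|h(z)|$ we pass to the Koszul complex of $h$. Let $V$ be the vector space in which $h$ takes its values, and let
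$$
\E=\bigoplus_{l\ge1}E\otimes\Lambda^lV,\qquad \mathbf v=v+h\w,\qquad\mathbf D=\dbar+\mathbf v.
$$
We give $E\otimes\Lambda^lV$ the norm $\|\xi\|=|h|^{-l}\delta^{1-l}|\xi|_H$.

Let $\gamma$ be interior multiplication by $\bar h/|h|^2$. Then $\mathbf D\gamma+\gamma\mathbf D=1+\dbar\gamma$, so $\gamma(1+\dbar\gamma)^{-1}$ is a contracting homotopy for the full complex, where $l=0$ is included. For an $\E$-valued form $\xi$, let $\Psi\xi$ be the component in $E\otimes\Lambda^0V$ of $\gamma(1+\dbar\gamma)^{-1}\xi$. By Cauchy's estimates $|\dbar\gamma|\lesssim1/(\delta|h|)$. Therefore
\begin{equation}\label{Psi}
D\Psi=-\Psi\mathbf D,\qquad\Psi(h\w f_1)=f_1,\qquad|\Psi\xi|_H\lesssim\|\xi\|.
\end{equation}

The form $F=h\w f_1$ is $\mathbf D$-closed. Write $F=F'+d\bar z_N\w F''$, where $F'$ and $F''$ do not contain $d\bar z_N$, and let $\mathbf D'=\dbar_{z'}+\mathbf v$. We let $G$ act on the factor $E$, and we put
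$$
\mathcal C[\phi](z)=\frac1\pi\int_\C\frac{\phi(z,\zeta)}{z_N-\zeta_N}\,dA(\zeta_N),\qquad\zeta=(z',\zeta_N).
$$

\begin{prop}\label{kopp}
Where $t>0$ we have $F=\mathbf D\K F+\R F$, with
\begin{align*}
\K F&=\mathcal C[GF''],\\
\R F&=\mathcal C\Big[\frac{\partial G}{\partial\bar\zeta_N}F'-\big(\dbar_{z'}G+\mathbf v(z)G-G\mathbf v(\zeta)\big)F''\Big].
\end{align*}
The form $\R F$ is smooth, $\mathbf D'$-closed, free of $d\bar z_N$, a polynomial in $z_N$ of bounded degree, and zero for $t>1$. Moreover, $\|\K F\|\preceq\rho$ and $\|\R F\|\preceq J$ for $|z_N|\le3$.
\end{prop}

\begin{proof}
Since $G$ is holomorphic in $z_N$ and equal to $I$ on the diagonal, Cauchy's formula gives
$$
\frac{\partial\K F}{\partial\bar z_N}=F'',\qquad
\mathcal C\Big[G\frac{\partial F'}{\partial\bar\zeta_N}\Big]=F'-\mathcal C\Big[\frac{\partial G}{\partial\bar\zeta_N}F'\Big].
$$
As $\mathbf DF=0$, we have $\mathbf D'F''=\partial F'/\partial\bar\zeta_N$. The formula follows by applying $\mathbf D'$ under the integral sign in $\K F$. The expression in brackets in $\R F$ is a polynomial in $z_N$ that vanishes for $z_N=\zeta_N$, so $\R F$ is a polynomial in $z_N$. It is closed since $F$ is.

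By \eqref{first} and \eqref{G},
$$
\|GF''\|\preceq(1+|z_N-\zeta_N|/\rho(z))^{-2}.
$$
The bracket in $\R F$ satisfies the same estimate with an extra factor $1/\delta(z)$. In fact, the antiholomorphic derivatives only fall on the $\chi_\nu$, the mapping $v$ has $\sharp$-norm at most $1/\delta$, the mapping $h(z)\w$ has norm at most $1/\delta(z)$, and $h(\zeta)\w F''=0$. Integration in $\zeta_N$ now gives the estimates.
\end{proof}

Combining \eqref{first}, \eqref{Psi} and Proposition~\ref{kopp}, and recalling that $\delta\le\rho\le Jt$, we obtain
\begin{equation}\label{split}
f=Du+\Psi\R F,\qquad|u|_H\preceq Jt,
\end{equation}
in $\B\cap\{t>0\}$, where $u=u_1-\Psi\K F$.

\section{Induction over the dimension}\label{ind}

Assume that $N\ge2$. Let $\Gamma^k$ be the space of polynomials in $z_N$ of degree less than $L_k$ with values in the part $\E^k$ of $\E$ of total degree $k$. We take the $L_k$ large and such that $L_{k+1}\ge L_k+\deg\mathbf v$. Then $\mathbf v$ acts on $\Gamma=\oplus\Gamma^k$ as a polynomial matrix in $z'$, and $\R F$ is a closed $\Gamma$-valued form in $\C^{N-1}\setminus\{0\}$.

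\begin{lma}\label{direct}
If $A_0$ and then the $L_k$ are chosen large enough, there is a metric $H'$ such that $(\Gamma,\mathbf v,H')$ is an admissible complex and
\begin{equation}\label{compare}
\sup_{|z_N|\le1}\|\xi\|/J\ \preceq\ |\xi|_{H'}\ \preceq\ \sup_{|z_N|\le2}\|\xi\|/J,\qquad 0<t\le1.
\end{equation}
\end{lma}

\begin{proof}
In this proof we replace $\rho$ and $\delta$ by the comparable products of powers of $|a|$, $a\in\A$. Consider the metric
$$
|\xi|_*^2=\|\xi\|^2J^{-2}\rho^{-2}|g|^{2/m}e^{-\Phi-r^2}
$$
on $\E$. On $E\otimes\Lambda^lV$ it equals $He^{-\Phi-r^2}|h|^{-2l}\prod|a|^{c_{a,l}}$, where $|c_{a,l}|\le Cl$ with $C$ independent of $h$. By Lemma~\ref{peak}\,(i) it is Nakano positive where $t>0$, provided that $A_0\ge C$.

Let $\mathcal H^k$ be the bundle of square integrable holomorphic $\E^k$-valued functions in $|z_N|<2$, with the norm $N(\xi)^2=\int|\xi|_*^2\,dA$. It is Griffiths semipositive by Theorem~\ref{bob}. Let $H'$ be the quotient metric on $\Gamma^k\simeq\mathcal H^k/z_N^{L_k}\mathcal H^k$; it is also Griffiths semipositive. The metric $|\cdot|_*$ satisfies \eqref{moderate} with $t$ in place of $r$, and these bounds pass to $N(\cdot)$ and to the quotient. Hence $H'$ is admissible by Lemma~\ref{adm}.

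We claim that $|\xi|_{H'}\sim N(\xi)$ for $\xi\in\Gamma$ and $t\le1$. Fix $l$ and $z'$. By \eqref{crude} there is a number $\omega=\omega_l(z')$ such that
$$
r^A\omega|\xi|\lesssim|\xi|_*\lesssim r^{-A}\omega|\xi|,\qquad |z_N|<2.
$$
Let $\xi_1$ be the sum of the terms of degree $\ge L_k$ in the Taylor series of $\xi\in\mathcal H^k$. If $L_k\ge A$, then by the orthogonality of the monomials
$$
N(\xi_1)^2\lesssim\omega^2\int_{|z_N|<2}|z_N|^{-2A}|\xi_1|^2\lesssim\omega^2\int_{1<|z_N|<2}|\xi|^2\lesssim N(\xi)^2.
$$
Thus the projection $\xi\mapsto\xi-\xi_1$ is uniformly bounded, which proves the claim.

The second inequality in \eqref{compare} now follows from \eqref{dem} and Lemma~\ref{slow}\,(ii). The first one follows from \eqref{dem} and the submean inequality for $|\xi|_H^2e^\Phi$ on discs of radius $c\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted}]
We take $\eta$ so small that each exponent $\kappa\eta$ below is less than $\min(\epsilon,1/2)$.

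First let $N=1$. Then $|\cdot|_\sharp\sim|\cdot|_j$ with $j=1/\eta$, and by \eqref{dem} there is a number $b$ such that $|\Phi-b\log r|\le\eta\log(1/r)+C$. Let $f_1=f'+d\bar z\w f''$ be as in \eqref{first}. The metric
$$
|\xi|_j^2\,e^{-\Phi-r^{2\eta}}r^{b-4+\kappa\eta}
$$
has curvature at least $\eta^2r^{2\eta-2}$ in $0<|z|<3$. If $\kappa$ is large enough, H\"ormander's estimate gives a solution to $\partial u/\partial\bar z=f''$ there, depending linearly on $f$, such that $\int|u|_\sharp^2r^{(\kappa+1)\eta-4}<\infty$. Applying Cauchy's formula to $T^{-1}u$ in $P'(x)$ we find that $|u|_\sharp\preceq r$ in $\B$.

The section $\xi=f_1-Du=f'-vu$ is $D$-closed and hence holomorphic in $0<|z|<3$. Since $|\xi|_H\preceq1$, it has at most a pole of bounded order at $0$. Let $v^\dagger$ be a rational matrix such that $vv^\dagger v=v$. For $|z|>1$ we have $\xi=-vu$, so $\xi=vv^\dagger\xi$ there, and hence everywhere. After imposing finitely many linear conditions on $f$, the section $v^\dagger\xi$ is holomorphic near $\overline\B$ and vanishes to such high order at $0$ that $|v^\dagger\xi|_H\lesssim r$. Then $f=D(u_1+u+v^\dagger\xi)$, and \eqref{goal} follows.

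\smallskip
Now let $N\ge2$, assume the theorem in dimension $N-1$, and fix unitary coordinates. By Proposition~\ref{kopp} and \eqref{compare}, $t^{\kappa\eta}|\R F|_{H'}$ is bounded. We apply the induction hypothesis to the metric $t^{2\kappa\eta}H'$, with $\eta$ in place of $\epsilon$. For $f$ in a subspace of $Z$ of finite codimension we get
$$
|\langle\R F,\psi\rangle|\lesssim\int t^{1-(\kappa+1)\eta}|(\mathbf D')^t\psi|_{(H')^*}
$$
for all test forms $\psi$ in the punctured unit ball in $\C^{N-1}$.

Consider $\Psi$ as a mapping from $\Gamma$-valued forms in $z'$ to $E$-valued forms in $z$. Its transpose $\Psi^t$ is given by an integration in $z_N$. If $\varphi$ is a test form in $\B\cap\{t>0\}$, then $\Psi^t\varphi$ is a test form in the punctured ball, and by \eqref{Psi} and \eqref{compare}
$$
|(\mathbf D')^t\Psi^t\varphi|_{(H')^*}=|\Psi^tD^t\varphi|_{(H')^*}\preceq\int J|D^t\varphi|_{H^*}dA(z_N).
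$$
In view of \eqref{split} we conclude, with a new $\kappa$, that
\begin{equation}\label{withJ}
|\langle f,\varphi\rangle|\le C_f\int Jt^{1-\kappa\eta}|D^t\varphi|_{H^*}.
\end{equation}
This extends to all test forms in $\B\setminus\{0\}$. In fact, $J\lesssim1/t$ on the support of such a form. If we cut it off where $t\sim\varrho$, the extra term on the right hand side is therefore $O(\varrho^{2N-3-\kappa\eta})$, which tends to $0$ with $\varrho$.

It remains to remove the factor $J$. Assume that $f_1,f_2,\ldots\in Z$ are linearly independent modulo the forms that satisfy \eqref{goal}. For each $k$, the set of vectors $(\langle f_j,\varphi\rangle)_{j\le k}$ with $\int r^{1-\epsilon}|D^t\varphi|_{H^*}\le1$ is convex and balanced, and no non-zero linear functional is bounded on it. Hence it is all of $\C^k$. Thus there are test forms $\varphi_{k,j,l}$ such that
$$
\langle f_{j'},\varphi_{k,j,l}\rangle=\delta_{jj'},\quad j,j'\le k,\qquad
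\int r^{1-\epsilon}|D^t\varphi_{k,j,l}|_{H^*}\le2^{-l}.
$$
By Lemma~\ref{slow}\,(iii) and Fubini's theorem, there are unitary coordinates in which
$$
\sum_l\int Jr^{1-\epsilon}|D^t\varphi_{k,j,l}|_{H^*}<\infty
$$
for all $k$ and $j$. In these coordinates no non-trivial linear combination of the $f_j$ satisfies \eqref{withJ}. This is impossible, since \eqref{withJ} holds in a subspace of finite codimension.
\end{proof}

\section{H\"older solutions}\label{holder}

Isolated singularities are algebraic, \cite[Theorem~3.8]{Ar}. We may therefore assume that our germ comes from an algebraic variety $X\subset\C^N$ of pure dimension $n$, and that $N\ge n+2$. Let $d(z)=\dist(z,X)$.

\begin{lma}\label{distance}
For each positive integer $K$, the function $(d+r^K)^2$ is comparable to an admissible metric of rank one.
\end{lma}

\begin{proof}
For $z\notin X$, the closure of the set of directions from $z$ to $X$ is an algebraic subset of $\P^{N-1}$ of dimension at most $n$ and degree at most $\deg X$. Any such set misses a generic linear subspace of dimension $N-n-2$. By the compactness of the Chow varieties, there are finitely many generic linear mappings $\pi_j\colon\C^N\to\C^{n+1}$ and $c>0$ such that, for each $z$, some $j$ satisfies $|\pi_j(x-z)|\ge c|x-z|$ for all $x\in X$. Let $p_j$ be a polynomial with zero set $\pi_j^{-1}\pi_j(X)$, and let $d_j$ be the distance to this set. Then $d\sim\max d_j$.

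Let $b_j$ be a tuple such that $|b_j|^2=\sum_\beta r^{2K|\beta|}|\partial^\beta p_j|^2$. Using \eqref{distp}, separately for $d_j\ge r^K$ and $d_j<r^K$, we get
$$
1/(d_j+r^K)\sim\max_{\beta\ne0}\big(|\partial^\beta p_j|/|b_j|\big)^{1/|\beta|}.
$$
A suitable power of the right hand side is comparable to a quotient of norms of tuples. These tuples have no zeros outside $0$, since some $\partial^\beta p_j$ is a non-zero constant. Now apply Lemma~\ref{adm}.
\end{proof}

From now on all estimates are made near $0$. Let $\tau=r^{K_0}$, where $K_0\geq2$ is a large integer. By the \L ojasiewicz inequality and the implicit function theorem, the ball with center $x\in X^*$ and radius a large multiple of $\tau(x)$ has holomorphic coordinates $(y',y'')$ in which $X=\{y''=0\}$. After the ball is dilated to unit size, these coordinates and their inverses are bounded in $C^\infty$, uniformly in $x$.

We write $e=O_\mu(\tau^\gamma)$ if the coefficients of the form $e$, as functions on the dilated balls, have $C^\mu$-norms $\lesssim\tau^\gamma$. Here, for $\mu=0$ and $\mu=1$, we only ask for bounded and Lipschitz coefficients, respectively. Using the coordinates and a partition of unity, such a form on $X^*$ can be extended to a form in ambient space that satisfies the same estimate and is supported where $d\lesssim\tau$. If $\gamma\ge\mu$, the extension is of class $C^\mu$ in a full neighborhood of $0$.

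\begin{lma}\label{smooth}
There are integral operators $K$ and $S$ on $X^*$, with kernels supported where $|z-\zeta|\lesssim\tau(z)$, such that $e=\dbar Ke+K\dbar e+Se$ near $0$. If $e=O_\alpha(\tau^\gamma)$, then $Ke=O_\mu(\tau^{\gamma+1})$ for $\mu<\alpha+1$. If the mean values of $|e|$ over the coordinate balls in $X$ are $O(\tau^\gamma)$, then $Se=O_\infty(\tau^\gamma)$.
\end{lma}

\begin{proof}
Let $\psi_\nu$ be a partition of unity on $X^*$ subordinate to coordinate balls, and let $\tilde\psi_\nu$ be cutoff functions that are $1$ on somewhat larger balls. Let $N_\nu$ be the local Green operators, with Dirichlet conditions, for the $\dbar$-Laplacian $\Box$ of the induced metric. Then $N_0=\sum\tilde\psi_\nu N_\nu\psi_\nu$ is a parametrix for $\Box$. Since $\Box$ commutes with $\dbar$, so does $N_0$ modulo smoothing operators. Take $K=\dbar^*N_0$. The estimates are the interior elliptic estimates in the dilated balls.
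\end{proof}

The next lemma provides an extension of $f$ whose $\dbar$ vanishes on $X$.

\begin{lma}\label{extension}
Let $0\le s\le1$ and let $f=i^*F$ be $\dbar$-closed, where $F$ is of class $C^s$, or Lipschitz if $s=1$. Then $f=i^*F_1+\dbar u_1$, where $u_1\in C^\mu_{0,q-1}(X)$ for all $\mu<s+1$. The form $F_1$ is smooth outside $0$, it is bounded and H\"older continuous with exponent $s$ if $s>0$, and
\begin{equation}\label{ext}
|\nabla^kF_1|\lesssim(d+\tau)^{s-k},\quad k\ge1,\qquad|\dbar F_1|\lesssim d\,\tau^{s-2}.
\end{equation}
\end{lma}

\begin{proof}
Take a Whitney partition of unity $\psi_\nu$ in a punctured neighborhood of $0$, subordinate to balls with centers $x_\nu$ and radii $c(d+\tau)(x_\nu)$. The form $F_2=\sum\psi_\nu F(x_\nu)$ has the regularity stated for $F_1$ and satisfies the first estimate in \eqref{ext}. Moreover,
$$
e=f-i^*F_2=O_s(\tau^s),\qquad \dbar e=-i^*\dbar F_2=O_\infty(\tau^{s-1}).
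$$
By Lemma~\ref{smooth}, $u_1=Ke=O_\mu(\tau^{s+1})$ and $e-\dbar u_1=K\dbar e+Se=O_\infty(\tau^s)$. Let $F_3$ be the sum of $F_2$ and an extension of $e-\dbar u_1$. Then $i^*F_3=f-\dbar u_1$ is $\dbar$-closed.

In each coordinate ball we can therefore write $\dbar F_3=\sum_jd\bar y_j''\w G_j(y')$ at the points of $X$, with $G_j=O_\infty(\tau^{s-1})$. The forms $\sum_j\bar y_j''G_j$ are $O_\infty(\tau^s)$ and vanish at the points of $X$. We patch them together by a partition of unity and subtract the result from $F_3$. This gives a form $F_1$ such that $i^*F_1=i^*F_3$ and $\dbar F_1=0$ at the points of $X^*$. The second estimate in \eqref{ext} now follows from the first one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\tilde\tau=r^{K_1}$, where the integer $K_1>K_0$ only depends on $X$ and will be chosen below. Put
$$
w=(d+\tau)^{1-s}+\frac{\tau^{2-s}}{d+\tilde\tau}.
$$
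By Lemmas~\ref{distance} and \ref{adm}, $w^2$ is comparable to an admissible metric. Given $f$, take $F_1$ from Lemma~\ref{extension}, and let $\Xi=\dbar(\chi F_1)$, where $\chi$ is a cutoff function with small support that is $1$ near $0$. By \eqref{ext}, $w\Xi$ is bounded.

We apply Theorem~\ref{weighted} with $E=\C$, $v=0$ and $\epsilon=1/2$. Any infinite sequence of forms $f$ thus has a non-trivial linear combination for which the corresponding combination of the forms $\Xi$ satisfies
\begin{equation}\label{W}
\dbar W=\Xi,\qquad|W|\lesssim r^{1/2}/w
\end{equation}
in $\B\setminus\{0\}$, for some $(0,q)$-form $W$. It is therefore enough to solve $\dbar u=f$ when \eqref{W} holds.

We first regularize $W$. Let $K'$ be the Bochner--Martinelli operator, with its kernel smoothly cut off where $|z-\zeta|\sim\tilde\tau(z)$. Then $S'=I-\dbar K'-K'\dbar$ has a smooth kernel, supported where $|z-\zeta|\lesssim\tilde\tau$, whose derivatives of order $k$ are $O(\tilde\tau^{-2N-k})$. We replace $W$ by $S'W+K'\Xi$. Since $w$ is essentially constant on balls of radius $\tilde\tau$, \eqref{W} still holds near $0$. Now $W$ is smooth outside $0$, and by \eqref{ext}
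\begin{equation}\label{gradW}
|\nabla W|\lesssim1/(\tilde\tau w)+\tau^{s-2}.
\end{equation}

The form $F_1-W$ is $\dbar$-closed outside $0$. It is $O(1/d)$, so by \eqref{tube} its integral over $|z|<\varrho$ is $O(\varrho^{2N-1})$. Hence it is $\dbar$-closed across $0$. The classical Koppelman formula in a small ball gives a solution to
$$
\dbar U=F_1-W
$$
that is smooth outside $0$. Near $0$, up to a smooth form, $U$ is the Bochner--Martinelli transform of $F_1-W$. The transform of $F_1$ is of class $C^\mu$ for all $\mu<s+1$. For the transform of $W$ we consider two cases.

If $s<1$, take $0<\theta<\min(1-s,1/(2K_0))$. Then
$$
|W|\lesssim r^{1/2}(d+\tau)^{s-1}\lesssim d^{s+\theta-1}.
$$
By \eqref{tube}, the integral of $|W|$ over any ball of radius $\varrho$ is $O(\varrho^{2N-1+s+\theta})$. Since the kernel is $O(|z-\zeta|^{1-2N})$ and its gradient is $O(|z-\zeta|^{-2N})$, summation over dyadic annuli shows that the transform is of class $C^{s+\theta}$.

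If $s=1$, then $|W|\lesssim r^{1/2}$ and $|\nabla W|\lesssim r^{-K_1}$. Thus $W$ is H\"older continuous with exponent $\theta=1/(2K_1+1)$, and its transform is of class $C^{1+\theta}$.

In both cases $U$ is of class $C^{s+\theta}$, $s+\theta<3/2$, and
$$
f=\dbar(u_1+i^*U)+e,\qquad e=i^*W.
$$
The form $e$ is $\dbar$-closed. By \eqref{W} and \eqref{gradW}, $|W|\lesssim\tilde\tau\tau^{s-2}$ and $|\nabla W|\lesssim\tau^{s-2}$ on $X^*$. By interpolation, $e=O_{1/2}(\tau^\gamma)$, where $\gamma$ is as large as we please if $K_1$ is large. By Theorem~\ref{fov} we can thus fix $K_1$ so that $\gamma\geq1$ and $e=\dbar u_2$ with $\tau^{-n-2}u_2\in L^2$ near $0$. Since $S$ commutes with $\dbar$,
$$
e=\dbar(Ke+Su_2).
$$
By Lemma~\ref{smooth}, $Ke+Su_2=O_{s+\theta}(\tau^2)$, so this form is in $C^{s+\theta}_{0,q-1}(X)$. Hence $u=u_1+i^*U+Ke+Su_2$ is the desired solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{compact}]
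The forms in question are the global sections of a complex of fine sheaves. Its cohomology sheaf in degree $0$ lies between $\Ok_X$ and the sheaf of weakly holomorphic functions. It is equal to $\Ok_X$ outside a finite set, and so it is coherent. The higher cohomology sheaves are supported at the singular points, and their stalks have finite dimension by Theorem~\ref{main}. The Cartan--Serre finiteness theorem and the hypercohomology spectral sequence give the first statement. The second one follows from the open mapping theorem.
\end{proof}

\section{Examples with obstructions}\label{examples}

We first notice that the exceptional subspace in Theorem~\ref{main} is needed, cf.\ \cite{R1,R2}.

\begin{ex}\label{cone}
Let $X\subset\C^3$ be the cone over a smooth quintic curve $Y\subset\P^2$, so that $H^1(Y,\Ok(2))\simeq\C$. A smooth representative of a generator defines a $\dbar$-closed $(0,1)$-form $f$ on $X^*$. It has an extension whose coefficients are smooth outside $0$ and positively homogeneous of degree $1$, and hence Lipschitz. Assume that $f=\dbar u$ near $0$. The component of $u$ of weight $2$ under $z\mapsto e^{i\phi}z$ is again a solution, and it is holomorphic on each punctured line in $X$. Thus it comes from a section of $\Ok(2)$ over $Y$, contrary to the choice of $f$.
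\end{ex}

\begin{proof}[Proof of Theorem~\ref{counter}]
We may assume that $1<s<2$. Let $b$ be a multiple of $7$ such that $bs\ge b+11$, and let $m=(k+2)(b+11)$. Let $X$ be the image of
$$
\pi\colon\C^2\to\C^5,\qquad
\pi(x,t)=\big(x,\ t^7,\ t^{b+1}+t^{b+3},\ t^{b+2}+xt^{b+3},\ x^mt\big).
$$
The mapping $\pi$ is finite, and it is an immersion outside $0$. It is also injective: if $x\ne0$, then $t$ is determined by $z_5$, and if $x=0$, then $t$ is determined by $t^7$ and $t^{b+2}$. Thus $X$ is an irreducible algebraic surface, $\pi$ is a homeomorphism onto $X$, and $X^*$ is smooth.

Consider the polynomial forms
$$
\omega_1=7z_2\,dz_3-(b+1)z_3\,dz_2,\qquad\omega_2=7z_2\,dz_4-(b+2)z_4\,dz_2.
$$
A direct computation gives
$$
\pi^*\omega_1=14\,t^{b+9}dt,\qquad\pi^*(2\omega_2-z_1\omega_1)=14\,t^{b+10}dx.
$$
If $a$ is a $C^{k+1}$-function of one complex variable, it follows that
$$
f_a=\frac1{14}\,i^*\Big((b+10)\,a(z_1)\,\bar\omega_1+\frac{\partial a}{\partial\bar z_1}\,(2\bar\omega_2-\bar z_1\bar\omega_1)\Big)
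$$
is in $C^k_{0,1}(X)$ and that
\begin{equation}\label{fa}
\pi^*f_a=\dbar\big(a(x)\,\bar t^{\,b+10}\big).
\end{equation}
In particular $f_a$ is $\dbar$-closed. We claim that if $f_a=\dbar\,i^*U$ near $0$ with $U$ of class $C^s$, then
\begin{equation}\label{flat}
a(x)=O(|x|^{k+2}).
\end{equation}
No non-trivial linear combination of the functions $|x|^\gamma$, $k+1<\gamma<k+2$, satisfies \eqref{flat}. Thus the claim proves the theorem, with $V$ as the span of the corresponding forms $f_a$.

Let $u=\pi^*U$. By Taylor's formula in $(z_3,z_4,z_5)$,
$$
u=U_0+A_3z_3+A_4z_4+B_3\bar z_3+B_4\bar z_4+O(\varepsilon),\qquad\varepsilon=|t|^{b+11}+|x|^m,
$$
where $U_0$, $A_j$ and $B_j$ only depend on $x$ and $t^7$. For $j=1,2,3$ let
$$
\Pi_ju(x,t)=\frac17\sum_{\lambda^7=1}\lambda^ju(x,\lambda t).
$$
The operator $\Pi_j$ retains $\bar t^{\,l}$ if $l\equiv j$ and $t^l$ if $l\equiv-j$ modulo $7$, and it annihilates the other powers of $t$ and $\bar t$. Modulo $O(\varepsilon)$ we thus have
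$$
\Pi_1u=B_3\bar t^{\,b+1},\qquad\Pi_2u=B_4\bar t^{\,b+2},\qquad\Pi_3u=(B_3+\bar xB_4)\bar t^{\,b+3},
$$
and hence
\begin{equation}\label{rel}
\Pi_3u-\bar t^{\,2}\,\Pi_1u-\bar x\bar t\,\Pi_2u=O(\varepsilon).
\end{equation}

On the other hand, by \eqref{fa}, $u=a(x)\bar t^{\,b+10}+\phi$ with $\phi$ holomorphic outside $0$. For fixed small $x\ne0$, the left hand side of \eqref{rel} is therefore
$$
a(x)\,\bar t^{\,b+10}+\Pi_3\phi-\bar t^{\,2}\,\Pi_1\phi-\bar x\bar t\,\Pi_2\phi.
$$
On a circle $|t|=\varrho$ the last three terms only contain frequencies $\ge-2$. Taking the Fourier coefficient of order $-(b+10)$ we get
$$
|a(x)|\,\varrho^{b+10}\lesssim\varrho^{b+11}+|x|^m.
$$
The choice $\varrho=|x|^{k+2}$ gives \eqref{flat}.
\end{proof}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
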